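\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\srt}{\mathit{sort}}
\newcommand{\Desc}{\textnormal{\textsc{Descend}}}

\begin{document}

\title{Cache-Oblivious Construction of Shallow Cuttings for 3-D Dominance Ranges, at Optimal Cost for Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many range searching algorithms and data structures are built on shallow cuttings. At SoCG'26, Nekrich and Rahul showed that one $k$-level shallow cutting for 3-D dominance ranges on $N$ points can be constructed in $O(\frac NB\log_{M/B}\frac NB)$ I/Os, by an algorithm that knows the memory size $M$ and the block size $B$. We give a deterministic algorithm that performs
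\[
O\left(\frac NB\left(1+\log_{M/B}\frac{N}{\max(k,B)}\right)\right)
\]
I/Os, and we prove that this is optimal for every $k$ in the comparison model. At the same cost, the algorithm finds the cells of a whole geometric sequence of levels from $k$ to $N$. Under the tall-cache assumption it can be made cache-oblivious. No efficient cache-oblivious construction was known, an obstacle pointed out by Afshani, Hamilton, and Zeh.

We give two applications. Offline 3-D dominance approximate counting is solved in the sorting bound, which answers a question of Nekrich and Rahul. A linear-space cache-oblivious structure for online approximate counting, with the query bound of Afshani, Hamilton, and Zeh, is constructed in the sorting bound as well.
\end{abstract}

\section{Introduction}

A {\em shallow cutting} reduces range queries with small output to queries on small subsets of the input. This makes it a standard component of range searching solutions~\cite{a08,act14,ahz10,nr23}. In this paper we determine the I/O-complexity of constructing shallow cuttings for {\em 3-D dominance ranges} at every level, and we attain it {\em cache-obliviously}.

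\vspace{0.1in}
\noindent\textbf{Shallow cuttings for 3-D dominance ranges.}
Let $P$ consist of $N$ points in 3-D, with distinct coordinates along each axis. We say that $q$ {\em dominates} $p$ if all three coordinates of $q$ exceed those of $p$. The {\em cell} with {\em apex} $(x,y,z)$ is $(-\infty,x]\times(-\infty,y]\times(-\infty,z]$, and its {\em conflict list} holds the points of $P$ inside it. A set of cells is a {\em $k$-level shallow cutting} if
\begin{enumerate}
\item it has $O(N/k)$ cells,
\item no conflict list is longer than $10k$, and
\item the cells cover all points of space that dominate at most $k$ points of $P$.
\end{enumerate}

\vspace{0.1in}
\noindent\textbf{Models of computation.}
In the I/O-model~\cite{av88}, data moves in blocks of $B$ words between a disk and a memory of $M$ words, and we count the transfers. We assume that $N\ge B\ge2$ and that $M/B$ is at least a sufficiently large constant. A {\em cache-oblivious} algorithm~\cite{flpr99} does not know $M$ or $B$, and it is analyzed under optimal block replacement. For cache-oblivious results, and only for these, we make the usual {\em tall-cache assumption} $M\ge B^2$. We write
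\[
\lambda(t)=\max\{1,\log_{M/B}t\}\qquad\text{and}\qquad \srt(N)=\frac NB\,\lambda(N/B).
\]

\vspace{0.1in}
\noindent\textbf{Lack of a cache-oblivious construction.}
At SoCG'09, Afshani, Hamilton, and Zeh~\cite{ahz10} designed cache-oblivious structures for range reporting and approximate counting. They had no efficient way to build them, and named the construction of shallow cuttings in the I/O and cache-oblivious models as the main obstacle. At SoCG'26, Nekrich and Rahul~\cite{nr26} removed this obstacle for dominance ranges in the I/O-model, with an $O(\srt(N))$ algorithm. It uses $B$ to choose its intermediate levels and $M$ to decide when to stop.

\vspace{0.1in}
\noindent\textbf{Lack of bounds that depend on the level.}
The bound of~\cite{nr26} is the same for all $k$, and it is for one cutting. In internal memory, logarithmically many levels cost no more than one~\cite{at14}, and for halfspaces the cost falls to $O(N\log(N/k))$ as $k$ grows~\cite{ct16}. We are not aware of an I/O-efficient counterpart of either result.

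\subsection{Our results}

Throughout, $\eps\in(0,1]$ is fixed, and constants may depend on it. We let $\log t=\max\{1,\log_2t\}$.

\begin{theorem}\label{thm:main}
Let $1\le k\le N$, and let $\Lambda$ be the set of values $k(1+\eps)^i\le N$, $i=0,1,\ldots$ There is a deterministic algorithm that performs
\[
O\left(\frac NB\,\lambda\!\left(\frac N{\max(k,B)}\right)\right)
\]
I/Os and constructs the cells of a $j$-level shallow cutting for every $j\in\Lambda$, together with the conflict lists of level $k$. Each apex at level $j$ dominates at most $(1+\eps)j$ points. If $M\ge B^2$, the same bound is attained by a deterministic cache-oblivious algorithm whose running time is $O(N\log(N/k))$.
\end{theorem}

The bound is never worse than $O(\srt(N))$. It is $O(N/B)$ whenever $N/k\le(M/B)^{O(1)}$, however large $N$ is. It cannot be lowered for any $k$.

\begin{theorem}\label{thm:lower}
\textbf{(Lower bound)} For every $1\le k\le N$, a deterministic comparison-based algorithm needs $\Omega(\frac NB\lambda(N/\max(k,B)))$ I/Os in the worst case to construct one $k$-level shallow cutting with its conflict lists, even if it knows $M$ and $B$.
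\end{theorem}

An {\em approximate count} for a dominance range $q$ is a value in $[(1-\eps)|P\cap q|,|P\cap q|]$.

\begin{theorem}\label{thm:offline}
\textbf{(Application-1)} Approximate counts for a set $Q$ of 3-D dominance ranges can be computed deterministically in $O(\frac{N+|Q|}B\lambda(N/B))$ I/Os. For $|Q|=N$ this is optimal in the comparison model. If $M\ge B^2$, the bound holds cache-obliviously, and $O(K/B)$ further I/Os suffice to report all $K$ pairs $(q,p)$ with $p\in P\cap q$.
\end{theorem}

The counting bound of~\cite{nr26} has the term $\frac NB\lambda(N/B)^{O(1)}$, and an optimal algorithm is the first open problem listed there. Our reporting bound equals theirs; what is new is that it is cache-oblivious.

\begin{theorem}\label{thm:online}
\textbf{(Application-2)} If $M\ge B^2$, a data structure of $O(N)$ words can be constructed cache-obliviously in $O(\srt(N))$ I/Os, so that an approximate count for a 3-D dominance range $q$ is found in $O(1+\log_B(N/K))$ I/Os, where $K=\max\{1,|P\cap q|\}$.
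\end{theorem}

The space and query bounds are those of~\cite{ahz10}. The construction bound is new, and it settles the counting half of the second open problem in~\cite{nr26}.

Section~\ref{sec:prelim} fixes notation and states three supporting procedures. Section~\ref{sec:prior} reviews earlier constructions. Theorems~\ref{thm:main}--\ref{thm:online} are proved in Sections~\ref{sec:algo}--\ref{sec:online}, in that order. Section~\ref{sec:support} implements the supporting procedures, and Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Definitions.}
We identify a cell with its apex and allow $+\infty$ as a coordinate. The relations $p<q$ and $p\le q$ mean that the inequality holds in all three coordinates. For a point set $S$, let $S_q=\{p\in S:p<q\}$. We call $S_q$ the {\em list} of $q$, and $d(q)=|S_q|$ its {\em depth}. For real $k\ge1$, a {\em $k$-cutting} of $S$ is a set $\cC$ of apexes of depth at most $(1+\eps)k$, such that every $q$ with $d(q)\le k$ has $q\le u$ for some $u\in\cC$.

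The conflict list of $u$ consists of $P_u$ and at most three points that share a coordinate with $u$. We copy every finite apex coordinate from an input point and carry that point along, so these extra points can be added in a final scan. Since $2k+3\le10k$, it suffices to construct $k$-cuttings with $O(N/k)$ cells, and their lists.

A point $q\le u$ has the same depth in $S_u$ as in $S$. We may therefore treat $S_u$ as a separate instance, {\em with the coordinates of $u$ in the role of $+\infty$}. Every apex computed for that instance then lies in the cell $u$, and its depth is also its depth in $S$.

The following existence result is used only in the analysis.

\begin{lemma}[\cite{a08,at14}]\label{lem:exist}
For every set of $n$ points and every $k\ge1$, there are $O(1+n/k)$ cells, each containing $O(k)$ of the points, that cover all points of space with depth at most $k$.
\end{lemma}

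\noindent\textbf{Accounting for I/Os.}
A procedure has {\em volume} $W$ if it performs $O(1+W/B)$ I/Os and its input, output and workspace take $O(W)$ words. A scan of $n$ records has volume $O(n)$, and so does median selection~\cite{bfprt73}. Sorting has volume $O(n\lambda(n/B))$ and uses linear space in both models~\cite{av88,flpr99}.

Volumes add up in our algorithms, for the following reason. Workspace is kept on a stack. Each loop passes consecutive pieces of $O(1)$ arrays, or the same piece repeatedly, to a subroutine that appends to $O(1)$ arrays. A call of volume at least $B$ absorbs its additive constant. A smaller call touches only $O(1)$ blocks at the top of the stack and at the current array positions, and these stay in memory between calls.

We fix a constant $\alpha>0$ so small that each of our procedures with workspace $O(n)$ fits in memory when $n\le\alpha M$. Such a call pays only for its input and output. As $M$ exceeds a large constant, we may assume $\alpha M\ge\sqrt M$. For the cache-oblivious procedures, sorting takes $O(n\log n)$ time, and each volume bound below is also a time bound once $\lambda$ is replaced by $\log$.

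\vspace{0.1in}
\noindent\textbf{Supporting procedures.}
The next three lemmas hold both in the I/O-model and, with a tall cache, cache-obliviously. They are proved in Section~\ref{sec:support}.

\begin{lemma}[Grouping]\label{lem:group}
A list of $n$ records with keys in $\{1,\ldots,G\}$ can be sorted in volume $O(n\lambda(G))$ and workspace $O(n)$.
\end{lemma}

Let $|S|=n$ and let $g\ge2$ be an integer. A {\em $g$-grid} for $S$ is a product of three sets of $O(g)$ values, each including $+\infty$. On each axis, at most $n/g$ points of $S$ may lie strictly between two consecutive values, or below the first. Let $\hat q$ be the least grid vertex with $q\le\hat q$. A point of $S_{\hat q}\setminus S_q$ lies in one of three such gaps, so
\begin{equation}\label{eq:round}
d(q)\le d(\hat q)\le d(q)+3n/g .
\end{equation}

\begin{lemma}[Grids]\label{lem:grid}
Let $Q$ be a list of points. The following steps can be done in turn, in workspace $O(n+|Q|+g^3)$.
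\begin{enumerate}
\item[(a)] Compute a $g$-grid and the depths of all its vertices, in volume $O(n\lambda(g)+g^6)$.
\item[(b)] Compute $\hat q$ for all $q\in Q$ and group $Q$ by $\hat q$, in volume $O((|Q|+g)\lambda(g))$.
\item[(c)] Output all pairs $(q,p)\in Q\times S$ with $p<q$, in volume $O(n+g^3(1+|Q|)+\sum_{q\in Q}d(\hat q))$.
\end{enumerate}
\end{lemma}

A {\em sweep} is a sequence of steps that maintains an initially empty set of (key, value) pairs. Each step has a query key $s$ and a pair of its own, both known in advance. The step first finds a pair of largest value among those inserted so far with key at least $s$, if there is one. From this answer and $O(1)$ words of its own data, it then decides whether to insert its pair.

\begin{lemma}[Sweeps]\label{lem:sweep}
A sweep of $m$ steps can be executed in volume $O(m\log m)$ and workspace $O(m)$.
\end{lemma}

\section{Overview of earlier constructions}\label{sec:prior}

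\subsection{Constructions by patching}
At SODA'14, Afshani and Tsakalidis~\cite{at14} gave an $O(N\log N)$ time algorithm. It moves a plane downwards and maintains a 2-D cutting of the points below the plane, patching it whenever a corner becomes too shallow. Variants appear in~\cite{act14,nr23}. Patching issues selection queries, each of which depends on earlier answers. Nekrich and Rahul~\cite{nr26} answer them one at a time, inside the cells of a coarser cutting. This is affordable as long as a cell holds many blocks of points, which is why their levels are tied to $B$ and $M$.

We take three ideas from~\cite{nr26}: levels that fall rapidly, quantile grids that count with additive error, and treating the lowest levels separately in each cell. We do not use patching or selection queries.

\subsection{Constructions by refinement}
At SoCG'15, Chan and Tsakalidis~\cite{ct16} constructed shallow cuttings for 3-D halfspaces level by level. Refining each cell on its own multiplies the size by a constant in every round. They prevent this with planar separators, and they bound the size by comparison with a cutting that is only known to exist. We borrow this style of analysis. For dominance ranges, however, we show that a greedy rule can replace the separators, and that it reduces an arbitrarily oversized set of cells to the optimal order in one pass.

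\section{Our algorithm for constructing shallow cuttings}\label{sec:algo}

We prove Theorem~\ref{thm:main} in six pieces. The first three give the bound in the I/O-model. The other three remove the need to know $M$ and $B$. Let $\eta=\eps/12$.

\subsection{1st piece: Greedy pruning}

Let $V$ be a finite set of {\em vertices}, that is, points labelled with their exact depths. We call $V$
\begin{itemize}
\item a {\em $k$-guide} if every $q$ with $d(q)\le2k$ has a $v\in V$ with $q\le v$ and $d(v)\le d(q)+2\eta k$;
\item a {\em $k$-sketch} if every $q$ has a $v\in V$ with $q\le v$ and $d(v)\le d(q)+\eta\max\{d(q),k\}$.
\end{itemize}
A $k$-sketch is a $j$-guide for every $j\ge k$.

\begin{lemma}[Pruning]\label{lem:prune}
There is a constant $c=O(\eps^{-2})$, depending only on $\eps$, with the following property. Let $|S|\le n$ and $1\le k\le n$, and let $V$ be a $k$-guide for $S$. From $V$ alone, a $k$-cutting $\cC\subseteq V$ with at most $cn/k$ cells can be computed in volume $O(|V|\log|V|)$ and workspace $O(|V|)$. Moreover, each $v\in V$ with $d(v)\le(1+2\eta)k$ receives a {\em link} to some $u\in\cC$ with $v\le u$.
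\end{lemma}

\begin{proof}
Let $\Delta=2\eta k=\eps k/6$ and $V[i]=\{v\in V:d(v)\le k+i\Delta\}$. Since $V$ is a $k$-guide, for $0\le i\le5$ we have
\begin{equation}\label{eq:guide}
d(q)\le k+i\Delta\quad\Longrightarrow\quad q\le v\ \text{ for some }v\in V[i+1].
\end{equation}

{\em The algorithm.} Call the vertices of $V[1]$ {\em candidates}.
\begin{enumerate}
\item For each candidate $a$, let $a'=(x,a_y,a_z)$, where $x$ is the largest $v_x$ over all $v\in V[4]$ with $v_y\ge a_y$ and $v_z\ge a_z$.
\item For each candidate $a$, let $a^*$ be a vertex of largest $y$-coordinate among all $v\in V[6]$ with $v_x\ge a'_x$ and $v_z\ge a_z$.
\item Process the candidates by non-increasing $z$-coordinate. If $a$ lies in a cell selected earlier, link it to such a cell. Otherwise select $a^*$ and link $a$ to it.
\end{enumerate}
The vertex $a$ itself is eligible in step~1, and the vertex that wins step~1 is eligible in step~2. Hence $a\le a'\le a^*$ and $d(a')\le k+4\Delta$. Selected vertices have depth at most $k+6\Delta=(1+\eps)k$. They cover all candidates, and by~\eqref{eq:guide} the candidates cover all points of depth at most $k$. So the selected vertices form a $k$-cutting.

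{\em The cost.} Each step is a sweep in order of non-increasing $z$. In steps~1 and~2, insertions precede queries of equal $z$. Step~1 uses $y$ as the key and $x$ as the value, and steps~2 and~3 do the opposite. In step~3 every cell selected earlier has $z$-coordinate at least $a_z$, so only $x$ and $y$ need to be tested. Lemma~\ref{lem:sweep} gives the bound.

{\em The size.} Fix the cells given by Lemma~\ref{lem:exist} for level $2k$, and call them {\em reference cells}. In a reference cell $C$, define the {\em class} of a $y$-coordinate $y_0$ to be
\[
\left\lfloor\,|\{p\in S\cap C:p_y<y_0\}|\,/\,\Delta\,\right\rfloor ,
\]
and define the classes of $z$-coordinates in the same way. There are $O(1/\eps)$ classes on each axis. If two points of $C$ differ only in $y$, or only in $z$, and the two values have the same class, then their depths differ by less than $\Delta$.

For each candidate $a$, fix a reference cell $C$ containing $a'$; one exists because $d(a')\le2k$. The {\em type} of $a$ consists of $C$ and the classes of $a_y$ and $a_z$ in $C$. There are $O(\eps^{-2}n/k)$ types. We claim that
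\[
\text{if $a$ and $b$ have the same type and $b_z\le a_z$, then $b\le a^*$.}
\]
Both $a'$ and $b$ lie in $C$. Hence so does every point that takes each coordinate from one of them.
\begin{itemize}
\item The point $(b_x,a_y,a_z)$ arises from $b$ by two changes within a class. Its depth is at most $d(b)+2\Delta\le k+3\Delta$. By~\eqref{eq:guide} it lies below a vertex of $V[4]$. Step~1 gives $b_x\le a'_x\le a^*_x$.
\item The point $(a'_x,b_y,a_z)$ arises from $a'$ by one such change. Its depth is at most $k+5\Delta$. By~\eqref{eq:guide} it lies below a vertex of $V[6]$. Step~2 gives $b_y\le a^*_y$.
\end{itemize}
Finally, $b_z\le a_z\le a^*_z$, which proves the claim. Once a candidate causes a selection, all later candidates of its type are therefore covered. So at most one cell is selected per type.
\end{proof}

\subsection{2nd piece: Descending through grids}

The procedure $\Desc(S,n,k,t)$ takes a set $S$ with $|S|\le n$, a level $1\le k\le n$, and a ratio $t\ge2$. Let
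\[
h=\max\{1,\lceil\log_t(n/k)\rceil\},\qquad k_i=kt^{h-i},\qquad g=\lceil6t/\eta\rceil .
\]
Then $k_0\ge n\ge k_1$ and $k_h=k$. The $k_0$-cutting $\cC_0$ is the single cell $(+\infty,+\infty,+\infty)$, with list $S$. For $i=0,\ldots,h-1$, stage~$i$ turns the $k_i$-cutting $\cC_i$ into a $k_{i+1}$-cutting $\cC_{i+1}$:
\begin{enumerate}
\item For each $u\in\cC_i$, build a $g$-grid for the instance $S_u$. Let $V_i$ be the collection of all their vertices.
\item Obtain $\cC_{i+1}$ by pruning $V_i$ at level $k_{i+1}$.
\item Sort the new cells by the grid they came from. For each grid, compute the lists of its new cells by Lemma~\ref{lem:grid}(c), and separate these lists by Lemma~\ref{lem:group}.
\end{enumerate}

\begin{lemma}\label{lem:descend}
$\Desc(S,n,k,t)$ computes a $k$-cutting with at most $cn/k$ cells, their lists, and a $k$-sketch of size $O(t^3n/k)$. On request, it also computes a $j$-cutting with at most $cn/j$ cells for every $j\in\Lambda\cap[k,n]$. Its workspace is $O(n+t^3n/k)$ and its volume is
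\[
O\left(hn\lambda(t)+t^6\,\frac nk\log\frac{tn}k\right).
\]
\end{lemma}

\begin{proof}
Each $u\in\cC_i$ has $|S_u|\le2k_i=2tk_{i+1}$. By~\eqref{eq:round}, rounding a point $q\le u$ in the grid of $u$ gives
\begin{equation}\label{eq:stage}
d(q)\le d(\hat q)\le d(q)+\eta k_{i+1}.
\end{equation}
As $2k_{i+1}\le k_i$, the set $V_i$ is a $k_{i+1}$-guide. Step~2 is therefore valid, and $|\cC_{i+1}|\le cn/k_{i+1}$.

Next, $V_0\cup\cdots\cup V_i$ is a $k_{i+1}$-sketch. Given $q$, take the largest $l\le i$ with $d(q)\le k_l$, and round $q$ in a cell of $\cC_l$ that contains it. The error is at most $\eta k_{l+1}$, and either $l=i$ or $k_{l+1}<d(q)$. This sketch has $O(t^3(1+n/k_i))$ vertices. For a requested level $j$ with $k_{i+1}\le j\le k_i$, it is a $j$-guide of size $O(t^3n/j)$, and we prune it at level $j$.

The lists of one stage have total length $O(n)$, and all stages together build $O(n/k)$ grids. A grid supplies $O(g^3)$ new cells. So the work done grid by grid in steps~1 and~3 has total volume $O(hn\lambda(t)+t^6n/k)$. The sets that we prune or sort have total size $O(t^3n/k)$, by geometric sums over the stages and over $\Lambda$. They contribute volume $O(t^3(n/k)\log(tn/k))$.
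\end{proof}

\subsection{3rd piece: Low levels, and the bound in the I/O-model}

\begin{lemma}\label{lem:low}
Let $k\le\kappa\le N$. Suppose that a $\kappa$-cutting of $P$ with $O(N/\kappa)$ cells is given with its lists. Then $j$-cuttings with $O(N/j)$ cells for all $j\in\Lambda\cap[k,\kappa]$, and the lists of level $k$, can be computed in $O(\srt(N)+\frac NB\log\kappa)$ I/Os. If $\kappa\le\alpha M$, then $O(\srt(N))$ I/Os suffice.
\end{lemma}

\begin{proof}
Run $\Desc(P_u,2\kappa,k,2)$ for every given cell $u$, and sort the $O(N)$ resulting cells by level. Level $j$ gets $O(N/\kappa)\cdot O(\kappa/j)$ cells, each of depth at most $(1+\eps)j$. A point of depth at most $j\le\kappa$ lies in some given cell $u$, and hence in a cell of the $j$-cutting of $P_u$. Each call has volume $O(\kappa\log\kappa)$. Its input, output and workspace have size $O(\kappa)$, so its volume is $O(\kappa)$ if $\kappa\le\alpha M$.
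\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the I/O-model]
If $N\le\alpha M$, run $\Desc(P,N,k,2)$ in memory. Otherwise let $\kappa=\max\{k,\alpha M\}$ and $t=(M/B)^{1/7}$, and run $\Desc(P,N,\kappa,t)$. Here $\lambda(t)=1$ and $h=O(\lambda(N/\kappa))$. Also $\log(tN/\kappa)\le(h+1)\log t$ and $t^6\log t\le M/B=O(\kappa)$. By Lemma~\ref{lem:descend} the volume is $O(hN)=O(N\lambda(N/\max(k,B)))$.

If $k<\kappa$, we finish with Lemma~\ref{lem:low} in $O(\srt(N))$ I/Os. In this case $\max(k,B)\le M$, so $\lambda(N/B)\le1+\lambda(N/M)\le2\lambda(N/\max(k,B))$.
\end{proof}

\subsection{4th piece: Walking along the links}

The links let a query point $q$ {\em walk} through the stages of \Desc. At stage~$i$ it is attached to a cell $u\in\cC_i$ with $q\le u$, and we round it to $\hat q$ in the grid of $u$. If $\hat q$ received a link in step~2, then $q$ moves to the linked cell of $\cC_{i+1}$, which contains it. Otherwise $q$ {\em stops}.

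\begin{lemma}\label{lem:walk}
If $q$ stops at the vertex $\hat q$, then $d(q)>k$ and $d(q)\le d(\hat q)\le(1+\eta)d(q)$.
\end{lemma}

\begin{proof}
A vertex of $V_i$ without a link has depth greater than $(1+2\eta)k_{i+1}$. By~\eqref{eq:stage}, $d(q)>k_{i+1}\ge k$. The error in~\eqref{eq:stage} is then at most $\eta d(q)$.
\end{proof}

\subsection{5th piece: A recursion that tolerates growth}

Without $M$ and $B$ we cannot choose the ratio $t$ as above. Nor can we afford $\log\log N$ global rounds, since each costs a scan and $\srt(N)$ may be only $O(1)$ scans. We therefore recurse into the cells depth-first. The total size of the subproblems then grows by a constant factor per level. We absorb this growth in the standard way, by making the logarithm of the subproblem size shrink by a larger factor. This is possible because the constant $c$ does not depend on $k$, $t$ or $h$. Let
\[
\delta=\frac1{4c+4},\qquad n_0=2^{8/\delta},\qquad\tau=(\log N)^{5/\delta}.
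\]
We assume that $N$ exceeds a suitable constant, so that $n_0\le\tau<N$.

\begin{lemma}\label{lem:rec}
Let $M\ge B^2$, and let $Q$ be a list of at most $N$ points. In volume $O(N\lambda(N))$, a cache-oblivious algorithm computes
\begin{enumerate}
\item[(a)] a value in $[d(q),(1+\eta)d(q)]$ for each $q\in Q$, and
\item[(b)] a $\tau$-sketch of $P$ with $O(N/\log^2N)$ vertices.
\end{enumerate}
In further volume $O(\sum_{q\in Q}d(q))$, it outputs all pairs $(q,p)\in Q\times P$ with $p<q$.
\end{lemma}

\begin{proof}
{\em The algorithm.} A call with parameter $n$ receives a set $S$ of at most $n$ points, and at most $n$ queries. The root has parameter $N$. If $n<n_0$, the call answers its queries by brute force. Otherwise it does the following.
\begin{enumerate}
\item Run $\Desc(S,n,n^\delta/2,n^{\delta/8})$. If $n>\tau$, append all its grid vertices to the output sketch.
\item Walk the queries through the stages. A query that stops gets the value $d(\hat q)$. If pairs are wanted, its pairs are produced by Lemma~\ref{lem:grid}(c) in the grid where it stops.
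\item For each cell $u$ of the last cutting, split the queries that reach $u$ into as few batches of size at most $\lfloor n^\delta\rfloor$ as possible. Use one empty batch if there are none. For each batch, make a call on $S_u$ with parameter $n^\delta$.
\end{enumerate}
The calls in step~3 are legal, since $|S_u|\le(1+\eps)n^\delta/2\le n^\delta$. The answers are correct by Lemma~\ref{lem:walk}.

{\em One call.} We have $t=n^{\delta/8}\ge2$ and $h=O(1/\delta)$. By Lemma~\ref{lem:descend}, step~1 has volume $O(n\lambda(n)+n^{1-\delta/4}\log n)=O(n\lambda(n))$, and it creates $O(n^{1-5\delta/8})$ vertices. One stage of the walk needs Lemma~\ref{lem:grid}(b) in each grid and a sort of the queries by their links. This has volume $O(n\lambda(n))$. A query that stops has $d(q)>n^\delta/2=\Omega(g^3)$ and $d(\hat q)\le2d(q)$. So Lemma~\ref{lem:grid}(c) costs $O(n)$ in all, plus $O(d(q))$ for each such query. We charge the latter to the output, as in filtering search~\cite{c86}. A call and its descendants use workspace $O(n)$.

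{\em All calls.} The last cutting has at most $2cn^{1-\delta}$ cells. A call therefore has at most $(2c+2)n^{1-\delta}=n^{1-\delta}/(2\delta)$ children. The calls at recursion depth $i$ have parameter $n_i=N^{\delta^i}$, and their parameters sum to at most
\begin{equation}\label{eq:total}
(2\delta)^{-i}N=2^{-i}N\,\frac{\log N}{\log n_i}.
\end{equation}
If $n_i>\alpha M\ge\sqrt M$, then $\lambda(n_i)\le2\log n_i/\log(M/B)$. Depth $i$ then has volume $O(2^{-i}N\lambda(N))$, and these bounds sum to $O(N\lambda(N))$. The first calls with $n_i\le\alpha M$ run in memory together with all their descendants. Reading their inputs is charged to their parents, or costs $O(N)$ for the root, and their outputs are streamed. In the same way,~\eqref{eq:total} bounds the time at every depth $i$ by $O(2^{-i}N\log N)$, apart from the output.

{\em The sketch.} By~\eqref{eq:total}, the calls with $n>\tau$ output
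\[
O\left(N\log N\cdot\tau^{-5\delta/8}\right)=O(N/\log^2N)
\]
vertices. Take any point $q$ and follow its walk through these calls. If it stops, Lemma~\ref{lem:walk} provides the required vertex. Otherwise it reaches the last stage of a call with $n^\delta\le\tau<n$. There~\eqref{eq:stage} gives $d(\hat q)\le d(q)+\eta\tau$.
\end{proof}

\subsection{Final piece: The cache-oblivious algorithm}

The recursion creates too many cells, so we discard them and keep only the sketch. It is small enough to be pruned once for every level.

\begin{proof}[Proof of Theorem~\ref{thm:main} in the cache-oblivious model]
Since $B\le M/B$, we have $\lambda(N/k)\le1+\lambda(N/\max(k,B))$. So volume $O(N\lambda(N/k))$ suffices. For $N$ below a constant, we use $\Desc(P,N,k,2)$.

Suppose that $N/k\le N^{1/8}$. Run $\Desc(P,N,k,t)$ with $t=\max\{2,N/k\}$. Then $h=1$, and the volume is $O(N\lambda(t)+t^7\log t)=O(N\lambda(N/k))$.

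Suppose that $N/k>N^{1/8}$. Then volume $O(N\lambda(N))$ is allowed. Let $\kappa=\max\{k,\tau\}$.
\begin{enumerate}
\item Compute a $\tau$-sketch $V$ by Lemma~\ref{lem:rec}, with $Q=\emptyset$.
\item Prune $V$ at level $\kappa$ and at every level $j\in\Lambda$ above $\kappa$. These are $O(\log N)$ prunings, each of volume $O(N/\log N)$.
\item Apply Lemma~\ref{lem:rec} again, with the at most $cN/\kappa\le N$ apexes of the $\kappa$-cutting as queries. It outputs $O(N)$ pairs. Sort them to obtain the lists.
\item If $k<\tau$, apply Lemma~\ref{lem:low}.
\end{enumerate}
Only step~4 remains to be bounded. If $\tau\le\alpha M$, it takes $O(\srt(N))$ I/Os. Otherwise $\log M=O(\log\log N)$, and so $\lambda(N)=\Omega(\log N/\log\log N)$. This exceeds $\log\tau=O(\log\log N)$ up to a constant factor, and the volume is again $O(N\lambda(N))$. The algorithm does not need to know which case holds. The running time is $O(N\log(N/k))$ for both ranges of $k$.
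\end{proof}

\section{A matching lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} with the counting method of Aggarwal and Vitter~\cite{av88}. See~\cite{htyz14} for related bounds on partitioning in 1-D. In the comparison model, coordinates are atomic words that can only be copied, or compared in memory. The conflict lists consist of copies of the points and are written one after another. Suppose that an algorithm always outputs at most $\beta N/k$ cells, for a constant $\beta$, and performs at most $T$ I/Os.

\vspace{0.1in}
\noindent\textbf{The input.}
Take distinct keys $x_1,\ldots,x_N>0$ and let $p_i=(x_i,-x_i,x_i)$. The execution depends only on the order of the keys. If $x_i<x_j$ are adjacent in this order, then $(x_j,-x_i,x_j)$ dominates no input point, so some cell contains it. That cell contains both $p_i$ and $p_j$. Thus {\em every two adjacent points share a conflict list}. In particular every point is output, and $T=\Omega(N/B)$.

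Append a pass that cuts each conflict list into at most $\rho=\lceil10k/B\rceil$ pieces of at most $B$ points, and sorts each piece. The lists have total length at most $10\beta N$. So the extended algorithm performs $T'=T+O(N/B)=O(T)$ I/Os.

\vspace{0.1in}
\noindent\textbf{One execution fits few orders.}
Fix an execution. It determines the pieces and the order within each piece. Let $\mu(p)\ge1$ be the number of lists that contain $p$. The successor of $p$ lies in one of the at most $\rho\mu(p)$ pieces of these lists. When we enumerate the points in order, it is the least point of that piece not yet enumerated. An order is therefore determined by its first point and one choice of a piece per point. By the inequality of arithmetic and geometric means, the number of orders that fit the execution is at most
\[
N\prod_p\rho\mu(p)\le N(10\beta\rho)^N .
\]

\vspace{0.1in}
\noindent\textbf{There are few executions.}
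Reveal the order inside each input block at the start. This has at most $B^N$ outcomes. After each read, reveal the order of all keys in memory. The order inside every disk block is then always known, so a read has at most $\binom{M+B}B\le(2eM/B)^B$ outcomes. The revealed information determines the execution. Hence
\[
B^N\,(2eM/B)^{BT'}\cdot N(10\beta\rho)^N\ge N! .
\]
Since $B\rho\le11\max(k,B)$, taking logarithms gives
\[
BT'\log_2(2eM/B)\ge N\log_2\frac N{\max(k,B)}-O(N).
\]
Together with $T=\Omega(N/B)$ and $T'=O(T)$, this proves Theorem~\ref{thm:lower}.

\section{Application-1: Offline approximate counting and reporting}\label{sec:offline}

We prove Theorem~\ref{thm:offline}. Represent a range by its apex $q$, and break ties with input coordinates in favor of the query. Then $|P\cap q|=d(q)$. A value in $[d(q),(1+\eta)d(q)]$ becomes an approximate count when divided by $1+\eta$.

\subsection{Query algorithm}

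In the cache-oblivious model, split $Q$ into $\lceil|Q|/N\rceil$ batches and apply Lemma~\ref{lem:rec} to each. With a tall cache $\lambda(N)=O(\lambda(N/B))$, so the counting and reporting bounds follow.

In the I/O-model, the case $N\le\alpha M$ is a scan of $Q$. Otherwise run $\Desc(P,N,\alpha M,t)$ with $t=(M/B)^{1/7}$, and walk all queries through its $h=O(\lambda(N/B))$ stages. At stage~$i$, group the queries of each cell by $\hat q$, using Lemma~\ref{lem:grid}(b). This creates at most $|V_i|$ groups. Groups without a link are answered by Lemma~\ref{lem:walk}. Sort one descriptor for each remaining group by its link, and copy the groups in that order. After the last stage, load the list of each cell into memory and answer its queries exactly in a scan.

\subsection{Analysis}

The descent takes $O(\srt(N))$ I/Os, as shown in Section~\ref{sec:algo}. Sorting the descriptors costs no more than the bound for pruning $V_i$. As $\lambda(g)=O(1)$, grouping and copying take $O(|V_i|+|Q|/B)$ I/Os at stage~$i$. Since $\sum_i|V_i|=O(t^3N/M)=O(N/B)$, the total is $O(\frac{N+|Q|}B\lambda(N/B))$.

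For optimality, take the points of Section~\ref{sec:lower} and $N$ ranges with apexes $(y_j,-y_j,y_j)$. Range $j$ contains $p_i$ if and only if $x_i=y_j$, and an approximate count tells whether a range is empty. Consider the $(N!)^2$ orders in which the $x$'s and $y$'s alternate, starting with an $x$. The algorithm must compare every two adjacent keys, because otherwise they could be made equal without changing the execution. These orders therefore have distinct executions. The count in Section~\ref{sec:lower} gives $B^{2N}(2eM/B)^{BT}\ge(N!)^2$. With $T=\Omega(N/B)$, this yields $T=\Omega(\srt(N))$.

\section{Application-2: Constructing an approximate counting structure}\label{sec:online}

We prove Theorem~\ref{thm:online} by storing the grids that the walk visits.

\subsection{Data structure}

A $g$-grid is stored as three search trees in van Emde Boas layout~\cite{p99}, followed by a table with the depth and link of each vertex. The layout is a fixed permutation, which we apply by sorting. Finding and reading $\hat q$ then takes $O(1+\log_Bg)$ I/Os. The structure has three layers.

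\begin{enumerate}
\item {\em Top.} For each $g=2^{2^i}\le N^{1/6}$, take the $g$-grid of $P$ formed by $+\infty$ and the coordinates of rank $\lceil jN/g\rceil$, $1\le j\le g$. Store these grids consecutively, by increasing $g$. The depths in the finest grid are computed as in Lemma~\ref{lem:grid}(a). The other grids are subgrids of it, and each is extracted by a scan of its $O(\sqrt N)$ entries.

\item {\em Middle.} Run the recursion of Lemma~\ref{lem:rec} with $Q=\emptyset$, and store the grids of the calls with $n>\tau$ in post-order. Each call converts its links to addresses by sorting. By~\eqref{eq:total}, applied to the subtree of a call with parameter $n$, that subtree occupies $O(n\log n)$ consecutive words.

\item {\em Bottom.} Prune the vertices of the middle layer at level $\tau$, and compute the lists of the resulting $\tau$-cutting as in Section~\ref{sec:algo}. For each of its cells $u$, store the grids of $\Desc(P_u,2\tau,1,2)$ in $O(\tau)$ consecutive words. A vertex whose link leaves the middle layer has depth at most $(1+2\eta)\tau/2\le\tau$. So this pruning gives it a link into the $\tau$-cutting, and we store that link instead.
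\end{enumerate}

The space is $O(N)$. The construction adds only sorts and the top layer to the algorithm of Section~\ref{sec:algo}, so it takes $O(\srt(N))$ I/Os.

\subsection{Query algorithm and analysis}

Try the top grids in order, and accept $d(\hat q)$ as soon as $d(\hat q)\ge(1+1/\eta)\cdot3N/g$. By~\eqref{eq:round}, the error is then at most $3N/g\le\eta d(q)$. If no grid accepts, walk through the middle and bottom layers. If $q$ stops, Lemma~\ref{lem:walk} applies. If it reaches the last stage of the bottom layer, the error in~\eqref{eq:stage} is at most $\eta<1$, so $d(\hat q)$ is exact. In every case we return $d(\hat q)/(1+\eta)$.

The top grids with $g^3\le B$ share $O(1)$ blocks. Each later one costs $O(\log_Bg)$ I/Os, and these bounds double. Trying all grids up to $g$ thus takes $O(1+\log_Bg)$ I/Os. A grid accepts whenever $g\,d(q)\ge3(1+1/\eta)N$. So either we finish with $g=O((N/K)^2)$, or $N/K=\Omega(N^{1/12})$. In the second case it is enough to bound the walk by $O(\log_BN)$ I/Os.

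In the middle layer, a call with $n\ge\sqrt B$ has $O(1)$ stages and costs $O(\log_Bn)$ I/Os. These bounds decrease geometrically. The first call with $n<\sqrt B$ occupies $O(1)$ blocks together with its descendants. The bottom layer costs $O(1)$ I/Os if $B\ge\tau$. Otherwise it costs $O(\log\tau)=O(\log\log N)$ I/Os, while $\log_BN\ge\log N/\log\tau$. This proves Theorem~\ref{thm:online}.

\section{The supporting procedures}\label{sec:support}

These procedures use standard techniques, and we include the proofs for completeness. More general cache-oblivious results on multiset sorting and multiple selection appear in~\cite{fffm05,bw24}.

\subsection{Proof of Lemma~\ref{lem:group}}

Let $s=BG$ in the I/O-model and $s=G^2$ in the cache-oblivious model. In both cases $\lambda(s/B)=O(\lambda(G))$. If $n\le s$, sort directly. Otherwise cut the list into chunks of $s$ records and sort each chunk. Scan each chunk together with a table of $G$ counters, to count the keys. Prefix sums then give each key its range in the output. In a second pass, append each run of equal keys to its range.

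Beyond scanning, the second pass takes $O(G)$ I/Os per chunk. This is $O(s/B)$, unless we are in the cache-oblivious model and $G<B/16$. In that case the at most $2G$ partly written output blocks occupy at most $B^2/8\le M/8$ words. They can stay in memory, so each output block is transferred $O(1)$ times.

\subsection{Proof of Lemma~\ref{lem:grid}}

\noindent\textbf{Choosing the values.}
Consider one axis. If $n\le4g^2$, sort and take every $\lceil n/g\rceil$-th coordinate. Otherwise sort chunks of $4g^2$ coordinates, and put every $g$-th element of each chunk into a sample. The sample has size at most $n/g$. Split it by $\lceil\log_2(2g)\rceil$ rounds of median selection, in volume $O((n/g)\log g)=O(n)$, and take the $O(g)$ medians as the values. In both cases add $+\infty$.

In the second case a gap contains at most $n/(2g^2)$ sampled elements. If it contains $\sigma$ sampled elements of one chunk, then it contains fewer than $g(\sigma+1)$ elements of that chunk. There are at most $n/(2g^2)$ chunks, so the gap contains at most $n/g$ elements.

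\vspace{0.1in}
\noindent\textbf{Rounding and counting.}
To round a list of points, cut it into chunks of size $g$. For each axis, sort each chunk and scan it together with the grid values. Then apply Lemma~\ref{lem:group} with $G=O(g^3)$. This proves~(b). In the same way, group the points $p\in S$ by the least vertex $p^+$ with $p<p^+$. For a vertex $v$, we have $p<v$ if and only if $p^+\le v$. So one scan of the $O(g^3)$ group sizes gives $d(v)$. This proves~(a).

\vspace{0.1in}
\noindent\textbf{Reporting.}
For each group of $S$, with vertex $w$, scan $Q$. Whenever $w\le\hat q$, scan the group and output the pairs with $p<q$. No pair is missed, because $p<q$ implies $p^+\le\hat q$. The groups scanned for $q$ have total size $d(\hat q)$. This proves~(c).

\subsection{Proof of Lemma~\ref{lem:sweep}}

We use divide-and-conquer on time. Make a query record and a pair record for each step. Merge-sort all records by decreasing key, with pairs before queries of equal key. A recursive call receives the records of an interval of steps in this order. Its invariant is that each query record holds the best pair inserted before the interval.

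For a single step the answer is final, and we mark the pair if the step inserts it. Otherwise split the records stably into the earlier and the later half of the steps, and recurse on the earlier half. Scan both halves in key order, keeping the best marked pair of the earlier half seen so far, and update the queries of the later half with it. Then recurse on the later half and merge the two halves. Each of the $O(\log m)$ levels has volume $O(m)$, and the workspace along a recursion path sums to $O(m)$.

\section{Conclusion and future work}\label{sec:future}

In the comparison model, the cost of constructing a shallow cutting for 3-D dominance ranges with its conflict lists is now known for every level. With a tall cache, it can be met without knowing $M$ or $B$. Several questions remain.
\begin{itemize}
\item Our lower bound uses the conflict lists. What is the complexity when only the cells are wanted?
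\item The cache-oblivious recursion has large constants. Can pruning be done in $O(\srt(|V|))$ I/Os, and does this lead to a simpler algorithm?
\item Can Afshani's linear-space reporting structure~\cite{a08} be constructed in $O(\srt(N))$ I/Os?
\item The proof of Lemma~\ref{lem:prune} mixes the coordinates of two points of a cell, so it does not extend to halfspaces. The question of~\cite{nr26} about 3-D halfspace ranges is not answered here.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{a08} P.~Afshani. On dominance reporting in 3D. In {\em ESA}, pages 41--51, 2008.

\bibitem{act14} P.~Afshani, T.~M. Chan, and K.~Tsakalidis. Deterministic rectangle enclosure and offline dominance reporting on the RAM. In {\em ICALP}, pages 77--88, 2014.

\bibitem{ahz10} P.~Afshani, C.~H. Hamilton, and N.~Zeh. A general approach for cache-oblivious range reporting and approximate range counting. {\em Computational Geometry}, 43(8):700--712, 2010.

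\bibitem{at14} P.~Afshani and K.~Tsakalidis. Optimal deterministic shallow cuttings for 3D dominance ranges. In {\em SODA}, pages 1389--1398, 2014. Journal version in {\em Algorithmica}, 80(11), 2018.

\bibitem{av88} A.~Aggarwal and J.~S. Vitter. The input/output complexity of sorting and related problems. {\em Communications of the ACM}, 31(9):1116--1127, 1988.

\bibitem{bfprt73} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan. Time bounds for selection. {\em Journal of Computer and System Sciences}, 7(4):448--461, 1973.

\bibitem{bw24} G.~S. Brodal and S.~Wild. Deterministic cache-oblivious funnelselect. In {\em SWAT}, article 17, 2024.

\bibitem{ct16} T.~M. Chan and K.~Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. {\em Discrete \& Computational Geometry}, 56(4):866--881, 2016.

\bibitem{c86} B.~Chazelle. Filtering search: a new approach to query-answering. {\em SIAM Journal on Computing}, 15(3):703--724, 1986.

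\bibitem{fffm05} A.~Farzan, P.~Ferragina, G.~Franceschini, and J.~I. Munro. Cache-oblivious comparison-based algorithms on multisets. In {\em ESA}, 2005.

\bibitem{flpr99} M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran. Cache-oblivious algorithms. In {\em FOCS}, 1999.

\bibitem{htyz14} X.~Hu, Y.~Tao, Y.~Yang, and S.~Zhou. Finding approximate partitions and splitters in external memory. In {\em SPAA}, 2014.

\bibitem{nr23} Y.~Nekrich and S.~Rahul. 4D range reporting in the pointer machine model in almost-optimal time. In {\em SODA}, pages 1862--1876, 2023.

\bibitem{nr26} Y.~Nekrich and S.~Rahul. Optimal-cost construction of shallow cuttings for 3-D dominance ranges in the I/O-model. In {\em SoCG}, article 81, 2026. arXiv:2603.21337.

\bibitem{p99} H.~Prokop. Cache-oblivious algorithms. Master's thesis, MIT, 1999.

\end{thebibliography}

\end{document}
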